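\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\lam}{\bm{\lambda}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Higher correlations of random separable spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of almost every rectangular box of dimension $s\geqslant 4\ell$ are shown to have Poissonian $\ell$-level correlation. More generally, a number of variables linear in $\ell$ suffices for $\lambda_1a_1(x_1)+\cdots+\lambda_sa_s(x_s)$ whenever the $a_i$ are regularly spaced real sequences with a power saving in additive energy. This sharpens and extends a theorem of Blomer and Li.
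\end{abstract}

\maketitle

\section{Introduction}

Berry and Tabor \cite{BT} conjectured that the energy levels of a generic integrable quantum system look locally like a Poisson process, harmonic oscillators being an exception. For flat two-dimensional tori, the pair correlation was determined by Sarnak \cite{Sa} and by Eskin, Margulis and Mozes \cite{EMM}. Bourgain \cite{Bo} studied pairs of values of generic diagonal forms, and Kim, Marklof and Welsh \cite{KMW} recently treated the pair correlation of three-dimensional boxes. Less is known about higher orders. Aistleitner, Blomer and Radziwi\l\l{} \cite{ABR} obtained the triple correlation of two-dimensional tori on average. VanderKam \cite{Va} obtained higher correlations for almost all flat tori of large dimension, a family in which the rectangular tori form a null set.

We consider separable systems. Let $k>0$, and let $a_1,\ldots,a_s$ be increasing real sequences with $a_i(n)\sim n^k$. For $\lam\in(0,\infty)^s$ the levels are
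\[
F_{\lam}(\x)=\lambda_1a_1(x_1)+\cdots+\lambda_sa_s(x_s)\qquad(\x\in\N^s).
\]
The choice $a_i(n)=n^2$ gives the Dirichlet spectrum of the box with sides $\pi\lambda_i^{-1/2}$. Let $V(\lam)$ be the volume of $\{\bm\xi\in(0,\infty)^s:\sum\lambda_i\xi_i^k\leqslant1\}$. Then the numbers
\[
\Lambda(\x)=V(\lam)\max(F_{\lam}(\x),0)^{s/k}
\]
have mean spacing one. We say that $F_{\lam}$ has \emph{Poissonian $\ell$-level correlation} if
\begin{equation}\label{poisson}
\lim_{N\to\infty}\frac1N\sum_{\substack{\x_1,\ldots,\x_\ell\ \mathrm{distinct}\\ \Lambda(\x_1)\leqslant N}}\phi\big(\Lambda(\x_2)-\Lambda(\x_1),\ldots,\Lambda(\x_\ell)-\Lambda(\x_1)\big)=\int_{\R^{\ell-1}}\phi
\end{equation}
for every continuous $\phi$ of compact support. The closest earlier result is the following one from \cite{BL}.

\begin{theorem}[Blomer and Li]\label{thmBL}
Let $k,\ell\geqslant2$ be integers, and let $s$ be large enough in terms of $k$ and $\ell$. Then almost every positive form $\lambda_1x_1^k+\cdots+\lambda_sx_s^k$ has Poissonian $\ell$-level correlation.
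\end{theorem}

Their proof uses the bound $P^{sr-s+r(j-r+1)+\eps}$ for a count of $j\times s$ matrices of rank $r$ formed from $k$-th powers of integers of size $P$. This falls below the critical size $P^{sr}$ for all $r$ only when $s$ is at least quadratic in $j$. Mohammadi, Ostafe and Shparlinski \cite{MOS} improved the matrix count for $k\geqslant3$, but not for $k=2$.

There is a parallel theory for dilated sequences modulo one. There, a power saving in the additive energy of an integer sequence gives Poissonian pair correlation for almost all dilates \cite{ALL}. For higher correlations of $\alpha n^k$, see \cite{LRT}.

Our main theorem shows that an energy hypothesis of this kind controls the correlations of $F_{\lam}$ up to an order proportional to $s$. Let $b\geqslant2$ be real and $m\in\N$. A strictly increasing real sequence $a$ is of \emph{type $(k,b,m)$} if the following hold for some $\kappa>0$ and all $P\geqslant1$, $\eps>0$.
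\begin{itemize}
\item[(A1)] $a(n)=n^k+O(n^{k-\kappa})$.
\item[(A2)] $a(n')-a(n)\gg P^{k-b}(n'-n)^b$ for $1\leqslant n<n'\leqslant P$.
\item[(A3)] The inequality $|a(n_1)+a(n_2)-a(n_3)-a(n_4)|\leqslant P^{k-b}$ has $O_\eps(P^{3-1/m+\eps})$ solutions with $n_1,\ldots,n_4\leqslant P$.
\end{itemize}
The harmonic oscillator $a(n)=n$ satisfies (A1) and (A2), and is excluded by (A3).

\begin{theorem}\label{thmmain}
Let $a_1,\ldots,a_s$ be of type $(k,b,m)$. Suppose that $\ell\geqslant2$ and
\begin{equation}\label{scond}
s\geqslant m(3m-2)(b+2)\,\ell .
\end{equation}
Then $F_{\lam}$ has Poissonian $\ell$-level correlation for almost all $\lam\in(0,\infty)^s$.
\end{theorem}

\begin{corollary}\label{cor}
The conclusion of Theorem \ref{thmmain} holds in each of the following cases.
\begin{itemize}
\item[(a)] $a_i(n)=n^k$ with an integer $k\geqslant2$, and $s\geqslant(k+2)\ell$. In particular, it holds for rectangular boxes of dimension $s\geqslant4\ell$.
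\item[(b)] $a_i$ is the spectrum of $-d^2/dt^2+q_i(t)$ on $[0,\pi]$, with $q_i$ real and bounded and with separated self-adjoint boundary conditions, and $s\geqslant4\ell$.
\item[(c)] Each $a_i$ is strictly increasing and satisfies \textup{(A1)}, its second differences have constant sign and absolute value $\gg n^{-B}$, and $s\geqslant c_0\ell$ for a suitable $c_0=c_0(k,\kappa,B)$.
\end{itemize}
\end{corollary}

For consecutive gaps, the dependence on the degree can be removed. Let $\mathcal G_N(t)$ be the proportion of the levels $\Lambda(\x)\leqslant N$ whose distance to the next level exceeds $t$.

\begin{theorem}\label{thmgap}
Let $a_i(n)=n^k$, where $k\neq1$ is any positive real number. Let $s\geqslant8$ and $L=\lfloor s/4\rfloor-1$. Then for almost all $\lam\in(0,\infty)^s$ and every $t>0$,
\[
\limsup_{N\to\infty}\big|\mathcal G_N(t)-e^{-t}\big|\leqslant\frac{t^L}{L!}.
\]
\end{theorem}

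These results do not give the full Berry--Tabor conjecture, which asks for \eqref{poisson} for all $\ell$ with $s$ fixed.

Here is an outline of the argument. As in \cite{Sa}, we compute a mean and a variance over $\lam$. The difficulty comes from tuples for which the rows of the matrix $(a_i(x_{ti}))_{t,i}$ are almost affinely dependent. Its columns are independent, so the frequency of such tuples is bounded by a large power of a spacing count for one sequence. Sun, Wang and Zhao \cite{SWZ} use a factorisation of this kind for the second moment in random Diophantine inequalities. We obtain ours by conditioning on a spanning set of columns, as is done for random sign matrices in \cite{KKS}.

We do not count degenerate tuples of every rank. Only tuples with a bounded number of relations are counted, and two observations make this sufficient. First, if a short window contains $Z$ levels whose rows lie near an affine subspace of dimension $\rho$, then it contains about $Z^{\rho+1+m}$ tuples with $m$ relations. Unless $\rho$ is bounded, the whole spectrum up to height $P^k$ is expected to contain only $P^{O(\rho)}$ such tuples. Hence $Z\leqslant P^{O(1)}$, with an exponent independent of $\ell$ and $s$. Second, once crowded windows have been discarded, a tuple with one relation has few extensions to a longer tuple.

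Section \ref{sec:notation} fixes the notation and states four estimates. The first, which supplies the main term, is proved in Section \ref{sec:main}, and the other three are proved in Section \ref{sec:deg}. Section \ref{sec:proof} deduces the results above.

\section{Notation}\label{sec:notation}

Throughout, $P$ is a large integer, $|\cdot|$ is the Euclidean norm, and $\pi_U$ is the orthogonal projection onto a subspace $U$. The letter $c$ denotes a small positive constant, not always the same. Implied constants may depend on all fixed data, including $\eps$, but not on $P$. We may assume that $\kappa\leqslant\min(1,k)$. We assume \eqref{scond}, which implies
\begin{equation}\label{sweak}
s\geqslant(m+b+1)\ell\geqslant(b+2)\ell,\qquad s\geqslant2(m+1)\ell .
\end{equation}

We treat two situations at once. Each comes with a weight $\chi:(0,\infty)^s\to[0,1]$.
\begin{itemize}
\item[(I)] The $a_i$ are of type $(k,b,m)$, and $\chi=1$.
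\item[(II)] $a_i(n)=n^k$ with $k\neq1$, and we put $b=2$, $m=1$. The weight $\chi\not\equiv0$ is smooth, homogeneous of degree zero, and supported in a cone $\min\xi_i\gg\max\xi_i$.
\end{itemize}
Let $g(\lam)$ be the mean value of $\chi$ on $\{\bm\xi:\sum\lambda_i\xi_i^k\leqslant1\}$. Both $V$ and $g$ are smooth and positive.

Fix $C>1$, and put $\mathcal C=[1/C,C]^s$ and $\mathcal C'=(1/(2C),2C)^s$. Let $w$ be a smooth probability density with compact support in $\mathcal C'$ which is positive on $\mathcal C$. The symbol $\E$ and the word ``expected'' refer to the measure $w(\lam)\,d\lam$.

Put $\y(\x)=P^{-k}(a_1(x_1),\ldots,a_s(x_s))$. For a tuple $X=(\x_1,\ldots,\x_j)$, let $Y(X)$ be the $j\times s$ matrix with rows $\y(\x_t)$, and let $\chi(X)=\prod_t\chi(\x_t)$. We write $X_{[i]}=(\x_1,\ldots,\x_i)$.

Fix non-negative functions $\phi\in C_c^\infty(\R^{\ell-1})$ and $\psi\in C_c^\infty((0,\nu))$, where $\nu>0$ is small in terms of $C,k,s$. Put $I=\int\psi\int\phi$. For a real matrix $Y$ with rows $\y_1,\ldots,\y_\ell$, define
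\[
\Phi(\lam,Y)=g(\lam)^{-\ell}\,\psi(u_1)\,\phi\big(P^s(u_2-u_1),\ldots,P^s(u_\ell-u_1)\big),
\]
where $u_t=V(\lam)\max(\lam\cdot\y_t,0)^{s/k}$. If $Y=Y(X)$, then $u_t=P^{-s}\Lambda(\x_t)$. We shall study
\begin{equation}\label{defS}
S(\lam)=P^{-s}\sum_X\chi(X)\Phi(\lam,Y(X)),
\end{equation}
where $X$ runs over $\ell$-tuples of distinct elements of $\N^s$.

For $\lam\in\mathcal C'$, the non-zero terms of \eqref{defS} involve only elements of
\[
\mathcal B=\big(\mathbb Z\cap(\gamma P,P]\big)^s .
\]
Here $\gamma=0$ in situation (I), and $\gamma$ is a small positive constant in situation (II). A \emph{point} will mean an element of $\mathcal B$, and $\PP$ refers to independent points chosen uniformly. In both situations (A2) holds on $(\gamma P,P]$. In particular, distinct points satisfy
\begin{equation}\label{sep}
|\y(\x)-\y(\x')|\gg P^{-b}.
\end{equation}

There is a number $\Delta\asymp P^{-s}$ such that $|\lam\cdot(\y(\x_t)-\y(\x_1))|\leqslant\Delta$ in every non-zero term of \eqref{defS}. The \emph{windows} are the sets
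\[
\cS_h=\{\x\in\mathcal B:\ h\Delta\leqslant\lam\cdot\y(\x)<(h+3)\Delta\}\qquad(h\in\mathbb Z).
\]
A \emph{$j$-cluster} is a $j$-tuple of distinct points lying in a common window. Every tuple contributing to \eqref{defS} is a cluster. It lies in the window with $h=\lfloor\lam\cdot\y(\x_1)/\Delta\rfloor-1$, which we call the window of $\x_1$.

For a matrix $Y$ with $j$ rows and a subspace $U\subseteq\R^j$, let
\[
\sigma_U(Y)=\inf\{|\cc^TY|:\ \cc\in U,\ |\cc|=1\},
\]
with $\inf\emptyset=\infty$. Put $\sigma^*=\sigma_{\R^j}$ and $U_j=\{\cc\in\R^j:\sum c_t=0\}$. For tuples $X,X'$ of lengths $j,j'$, let $Y(X,X')$ be the matrix with all $j+j'$ rows, and write
\[
\sigma(X)=\sigma_{U_j}(Y(X)),\qquad\sigma(X,X')=\sigma_{U_j\oplus U_{j'}}(Y(X,X')).
\]
Finally, set
\[
\eta=\frac{\kappa}{2b(4\ell)^\ell},\qquad\theta_j=P^{-(4\ell)^{j-1}\eta}.
\]
We call $X$ \emph{regular} if $\sigma(X)\geqslant\theta_1=P^{-\eta}$. Subtuples of a regular tuple are regular.

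The main term comes from
\begin{align*}
M_1&=P^{-s}\sum_{\sigma^*(Y(X))\geqslant P^{-\kappa/2}}\chi(X)\,\E\,\Phi(\lam,Y(X)),\\
M_2&=P^{-2s}\sum_{\sigma^*(Y(X,X'))\geqslant P^{-\kappa/2}}\chi(X)\chi(X')\,\E\big[\Phi(\lam,Y(X))\Phi(\lam,Y(X'))\big],
\end{align*}
where $X$ and $X'$ run over $\ell$-tuples.

\begin{lemma}\label{lemmain}
For $\beta=1,2$ we have $M_\beta=I^\beta+O(P^{-c})$.
\end{lemma}

The other three lemmas control what is left out of $M_1$ and $M_2$.

\begin{lemma}\label{lemone}
Let $2\leqslant j\leqslant\ell+1$ and $P^{-\eta}\leqslant\delta_0\leqslant\infty$. Consider the $j$-clusters $X$ with $\sigma(X)\leqslant\delta_0$ for which either $\sigma(X)\gg P^{-b}$ or $X_{[j-1]}$ is regular. Their expected number is $O(P^s\min(1,\delta_0)^{1/b})$.
\end{lemma}

\begin{lemma}\label{lemtwo}
The expected number of pairs $(X,X')$ of each of the following kinds is $O(P^{2s-\eta})$.
\begin{itemize}
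\item[(a)] $X$ is a regular $\ell$-cluster, $X'$ is a regular $j$-cluster with $2\leqslant j\leqslant\ell$, and
\[
\sigma(X,X')<\theta_j,\qquad\sigma(X,X'_{[j-1]})\geqslant\theta_{j-1}.
\]
\item[(b)] $X$ and $X'$ are $\ell$-clusters with $\sigma(X,X')\geqslant\theta_\ell$ and $\sigma^*(Y(X,X'))<P^{-\kappa/2}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemwin}
For every $\zeta>0$ there is a $c>0$ such that
\[
\sum_h(\#\cS_h)^{\ell+1}\leqslant P^{s+\zeta}
\]
for all $\lam\in\mathcal C$ outside a set of measure $O(P^{-c})$.
\end{lemma}

\section{The main term}\label{sec:main}

\begin{proof}[Proof of Lemma \ref{lemmain}]
We compare $M_\beta$ with an integral. Put $n=\beta\ell$, so that $n\leqslant s$. For an $n\times s$ matrix $Y$ made of $\beta$ blocks $Y_i$ of $\ell$ rows, let
\[
G(Y)=\int\prod_{i\leqslant\beta}\Phi(\lam,Y_i)\,w(\lam)\,d\lam .
\]
Define $G^+$ in the same way, with $w,\psi,\phi$ replaced by non-negative smooth functions equal to $1$ near their supports. These are taken to have compact support in $\mathcal C'$, $(0,\nu)$ and $\R^{\ell-1}$ respectively.

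Suppose that $\sigma^*(Y)\geqslant\frac12P^{-\kappa/2}$ and $Y'=Y+O(P^{-\kappa})$. Then $Y'=YA$, where
\[
A=\mathrm{Id}+Y^T(YY^T)^{-1}(Y'-Y)=\mathrm{Id}+O(P^{-\kappa/2}).
\]
Substitute $\bm\mu=A\lam$ in $G(Y')$, so that $Y'\lam=Y\bm\mu$. The Jacobian is $1+O(P^{-\kappa/2})$, and the values of $w$ and $g$ change by $O(P^{-\kappa/2})$. The numbers $u_t$ attached to $(\lam,Y')$ are those attached to $(\bm\mu,Y)$, all multiplied by the same factor $V(\lam)/V(\bm\mu)=1+O(P^{-\kappa/2})$. Since $\psi$ and $\phi$ are smooth and compactly supported, it follows that
\begin{equation}\label{stable}
G(Y')-G(Y)\ll P^{-\kappa/2}G^+(Y).
\end{equation}

For $\Xi=(\bm\xi_1,\ldots,\bm\xi_n)\in(0,P]^{ns}$, let $Y_\Xi$ be the matrix with entries $(\xi_{ti}/P)^k$. By homogeneity, the map $\bm\xi\mapsto V(\lam)(\sum\lambda_i\xi_i^k)^{s/k}$ carries the measure $\chi(\bm\xi)\,d\bm\xi$ to $g(\lam)$ times Lebesgue measure on $(0,\infty)$. It carries $d\bm\xi$ to Lebesgue measure. As $\nu$ is small, the restriction $\xi_{ti}\leqslant P$ has no effect. Thus, for large $P$,
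\begin{equation}\label{exact}
\int\chi(\Xi)G(Y_\Xi)\,d\Xi=(P^sI)^\beta,\qquad\int G^+(Y_\Xi)\,d\Xi\ll P^{\beta s}.
\end{equation}

We claim that
\begin{equation}\label{contdeg}
\int_{\sigma^*(Y_\Xi)\leqslant2P^{-\kappa/2}}G(Y_\Xi)\,d\Xi\ll P^{\beta s-c}.
\end{equation}
Fix $\lam$, and write $\bm\xi_t=r_t\bm\omega_t$ with $\sum_i\lambda_i\omega_{ti}^k=1$. Lebesgue measure is the product of a radial and an angular measure. The function $\Phi$ depends only on the radii, and it vanishes unless $r_t\asymp P$. It therefore suffices to show that the directions with $\sigma^*((\omega_{ti}^k))\ll P^{-\kappa/2}$ have angular measure $O(P^{-c})$.

Letting the radii range over $[1,2]$, we see that this measure is bounded by a constant times the volume of the $\Xi$ in a fixed cube with $\sigma^*((\xi_{ti}^k))\ll P^{-\kappa/2}$. For such $\Xi$, some row is within $O(P^{-\kappa/2})$ of a hyperplane containing the other rows. Hence some entry $\xi_{ti}^k$ is confined to an interval of length $O(P^{-\kappa/2})$ once the other entries are given. The volume is thus $O(P^{-\kappa\min(1,1/k)/2})$, and \eqref{contdeg} follows.

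Now let $X=\lceil\Xi\rceil$ be obtained by rounding up each coordinate. By (A1), we have $Y(X)=Y_\Xi+O(P^{-\kappa})$. Also $\chi(X)=\chi(\Xi)+O(P^{-1})$ whenever $G^+(Y_\Xi)\neq0$. The number $P^{\beta s}M_\beta$ is the integral of $\chi(X)G(Y(X))$ over the $\Xi$ with $\sigma^*(Y(X))\geqslant P^{-\kappa/2}$. This set contains all $\Xi$ with $\sigma^*(Y_\Xi)>2P^{-\kappa/2}$, and on it $\sigma^*(Y_\Xi)\geqslant\frac12P^{-\kappa/2}$. The lemma now follows from \eqref{stable}, \eqref{exact} and \eqref{contdeg}.
\end{proof}

\section{The degenerate clusters}\label{sec:deg}

We start with a single column. The combination of Fourier analysis and H\"older's inequality used here is standard in Littlewood--Offord theory; see Hal\'asz \cite{Ha}.

\begin{lemma}\label{lemcol}
Let $\mathbf v\in\R^j$ be a fixed column of $Y(X)$, where $X$ is a random $j$-tuple of points. Let $\cc\in\R^j$ be a unit vector and $\delta>0$.
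\begin{itemize}
\item[(i)] We have $\PP(|\cc\cdot\mathbf v|\leqslant\delta)\ll\delta^{1/b}+P^{-1}$.
\item[(ii)] If $|c_t|\gg\delta P^b$ for three values of $t$, this probability is $O(P^{-1-1/(2m)+\eps})$. If $|c_t|\gg\delta P^b$ for four values of $t$, it is $O(P^{-1-1/m+\eps})$.
\item[(iii)] Let $j\geqslant4m$, and let $M$ be an $m\times j$ matrix with bounded entries whose $m\times m$ minors all have absolute value $\gg1$. If $\delta\ll P^{-b}$, then $\PP(|M\mathbf v|\leqslant\delta)\ll P^{-m-1+\eps}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a$ be the sequence belonging to the column. By (A2), an interval of length $O(\delta)$ contains $O(1+P\delta^{1/b})$ of the numbers $P^{-k}a(n)$ with $\gamma P<n\leqslant P$. Some $|c_t|$ is $\gg1$, and conditioning on the other entries gives (i).

Let $f(\alpha)$ be the average of $\exp(2\pi i\alpha P^{-k}a(n))$ over $\gamma P<n\leqslant P$, and put
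\[
J_p(\delta)=\delta\int_{|\alpha|\leqslant1/\delta}|f(\alpha)|^p\,d\alpha .
\]
We claim that for $\delta\ll P^{-b}$,
\begin{equation}\label{moments}
J_2(\delta)\ll P^{-1},\qquad J_4(\delta)\ll P^{-1-1/m+\eps},\qquad J_3(\delta)\ll P^{-1-1/(2m)+\eps}.
\end{equation}
We may assume that $\delta\leqslant P^{-b}$. Majorising by a Fej\'er kernel bounds $J_2$ and $J_4$ by constant multiples of the proportions of pairs and quadruples with
\[
|a(n_1)-a(n_2)|\leqslant\delta P^k,\qquad|a(n_1)+a(n_2)-a(n_3)-a(n_4)|\leqslant\delta P^k .
\]
In situation (I), the first two bounds thus follow from (A2) and (A3). In situation (II), we replace (A3) by the theorem of Robert and Sargos \cite[Theorem 2]{RS}. It states that, for real $k\neq0,1$, the inequality $|n_1^k+n_2^k-n_3^k-n_4^k|\leqslant\delta Q^k$ has $O(Q^{2+\eps}+\delta Q^{4+\eps})$ solutions with $Q<n_i\leqslant2Q$. We apply it after splitting $f$ into $O(1)$ dyadic pieces. The bound for $J_3$ follows from Cauchy's inequality.

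Esseen's inequality \cite{Es}, applied to a $q\times j$ matrix $M$ with columns $M_t$, reads
\[
\PP(|M\mathbf v|\leqslant\delta)\ll\delta^q\int_{|\bm\alpha|\leqslant1/\delta}\prod_{t=1}^j|f(M_t\cdot\bm\alpha)|\,d\bm\alpha .
\]
For (ii), take $q=1$ and keep only the $p$ factors with large $c_t$, where $p=3$ or $4$. H\"older's inequality gives the bound $\prod_tJ_p(\delta/|c_t|)^{1/p}$, and \eqref{moments} applies. For (iii), keep four disjoint groups of $m$ factors and apply H\"older's inequality to the groups. In each group, take the $M_t\cdot\bm\alpha$ as new variables. This gives the bound $O(J_4(\delta')^m)$ with $\delta'\asymp\delta$, as required.
\end{proof}

The next lemma passes from one column to all of them.

\begin{lemma}\label{lemfact}
Let $\mathbf v_1,\ldots,\mathbf v_s$ be the columns of $Y(X)$, where $X$ is a random $j$-tuple of points. Let $U\subseteq\R^j$ have dimension $r$, and let $\mathcal W$ be a family of $q$-dimensional subspaces of $U$, with $q\geqslant1$ and $r-q\leqslant s$. Suppose that $\PP(|\pi_W\mathbf v_i|\leqslant2r\delta)\leqslant p$ for all $i$ and all $W\in\mathcal W$. Then
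\[
\PP\Big(\text{some }W\in\mathcal W\text{ satisfies }\max_i|\pi_W\mathbf v_i|\leqslant\delta\Big)\ll p^{\,s-r+q}.
\]
\end{lemma}

\begin{proof}
Suppose that the event occurs for $W$. The projections of the $\mathbf v_i$ to $U\cap W^\perp$ span a space of dimension at most $r-q$. Choose among them a basis of maximal volume for this space, and enlarge its index set to a set $J$ of size $r-q$. By Cramer's rule, for each $i$ there are coefficients $|\gamma_{il}|\leqslant1$ with
\[
\Big|\pi_U\Big(\mathbf v_i-\sum_{l\in J}\gamma_{il}\mathbf v_l\Big)\Big|\leqslant r\delta .
\]
Hence every $W_0\in\mathcal W$ with $\max_{l\in J}|\pi_{W_0}\mathbf v_l|\leqslant\delta$ satisfies $|\pi_{W_0}\mathbf v_i|\leqslant2r\delta$ for all $i$.

Now fix $J$ and the columns indexed by $J$. If such a $W_0$ exists, choose one in terms of these columns alone. The other $s-r+q$ columns are independent, and each satisfies the last inequality with probability at most $p$. Summing over $J$ proves the lemma.
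\end{proof}

Taking $q=1$ and using Lemma \ref{lemcol}(i), we find that for $\dim U=r\leqslant s$,
\begin{equation}\label{small}
\PP\big(\sigma_U(Y(X))\leqslant\delta\big)\ll(\delta^{1/b}+P^{-1})^{s-r+1}.
\end{equation}

We also need the probability, over $\lam$, that given tuples are clusters. Let $Y=Y(X)$ and $U=U_j$, or let $Y=Y(X,X')$ and $U=U_j\oplus U_{j'}$. Put $r=\dim U$ and $\delta=\max(\sigma_U(Y),P^{-s})$. If the tuples are clusters, then $|\pi_UY\lam|\ll P^{-s}$. The set of such $\lam\in\mathcal C'$ has measure $\ll\prod_{i\leqslant r}\min(1,P^{-s}/\sigma_i)$, where $\sigma_1\geqslant\cdots\geqslant\sigma_r=\sigma_U(Y)$ are the singular values of $\pi_UY:\R^s\to U$. This measure is therefore
\begin{equation}\label{meas1}
\ll P^{-rs}\delta^{-r}.
\end{equation}
If $\sigma_{U'}(Y)\geqslant\theta$ for a subspace $U'$ of codimension one in $U$, then $\sigma_i\geqslant\theta$ for $i<r$ by the min-max principle. In that case the measure is also
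\begin{equation}\label{meas2}
\ll P^{-rs}\theta^{1-r}\delta^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemone}]
Here $r=j-1\leqslant\ell$, and \eqref{sweak} gives $s-r+1\geqslant(b+1)\ell+1$. We sort the tuples dyadically according to the size $\delta$ of $\max(\sigma(X),P^{-s})$.

Suppose first that $P^{-b}\ll\delta\ll1$. By \eqref{small}, there are $O(P^{js}\delta^{r+1/b})$ such tuples. By \eqref{meas1}, they contribute $O(P^s\delta^{1/b})$. The sum over $\delta\ll\min(1,\delta_0)$ is acceptable.

For $P^{-s}\leqslant\delta\leqslant P^{-b}$, we claim that
\begin{equation}\label{tiny}
\PP\big(\text{the points of $X$ are distinct and }\sigma(X)\leqslant\delta\big)\ll\delta P^{-1}.
\end{equation}
If $\delta\geqslant P^{-2b-1}$, this follows from \eqref{small}, since $s-r+1\geqslant2b+3$. Otherwise, let $\cc\in U_j$ be a unit vector with $|\cc^TY(X)|\leqslant\delta$. Suppose that at most two coordinates of $\cc$ have absolute value at least $\delta P^b$. Then two coordinates have absolute value $\gg1$ and sum $O(\delta P^b)$. The corresponding rows differ by $O(\delta P^b)=O(P^{-b-1})$, contrary to \eqref{sep}. So there are three such coordinates.

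Lemmas \ref{lemcol}(ii) and \ref{lemfact} now bound the probability by $P^{-(1+1/(2m))(s-r+1)+\eps}$. By \eqref{sweak},
\[
\Big(1+\frac1{2m}\Big)(s-r+1)\geqslant s+\frac{s-(2m+1)(\ell-1)}{2m}>s+1 .
\]
This proves \eqref{tiny}.

The tuples that remain to be counted have $X_{[j-1]}$ regular, so \eqref{meas2} applies with $\theta=P^{-\eta}$. By \eqref{tiny}, they contribute $O(P^{s-1+\ell\eta}\log P)=O(P^{s-\eta/b})$ in total.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtwo}]
For (a), put $r=\ell+j-2\leqslant2\ell-2$. We claim that for $P^{-s}\leqslant\delta\leqslant1$,
\begin{equation}\label{pairprob}
\PP\big(X,X'\text{ are regular and }\sigma(X,X')\leqslant\delta\big)\ll\delta^2+\delta P^{-1}.
\end{equation}
If $\delta\geqslant P^{-b-1}$, then $\delta^{1/b}+P^{-1}\leqslant2\delta^{1/(b+1)}$. Since $s-r+1\geqslant b\ell+3\geqslant2(b+1)$, the claim follows from \eqref{small}.

If $\delta<P^{-b-1}$, let $(\cc,\cc')\in U_\ell\oplus U_j$ be a unit vector with $|\cc^TY(X)+\cc'^TY(X')|\leqslant\delta$. Regularity gives
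\[
P^{-\eta}|\cc|\leqslant\delta+O(|\cc'|),\qquad P^{-\eta}|\cc'|\leqslant\delta+O(|\cc|).
\]
Hence $|\cc|,|\cc'|\gg P^{-\eta}$. The coordinates of each vector sum to zero, so each has two coordinates of absolute value $\gg P^{-\eta}\geqslant\delta P^b$. Lemmas \ref{lemcol}(ii) and \ref{lemfact} bound the probability by $P^{-(1+1/m)(s-r+1)+\eps}$. By \eqref{sweak},
\[
\Big(1+\frac1m\Big)(s-r+1)\geqslant s+\frac{s-(m+1)(2\ell-3)}{m}\geqslant s+3 .
\]
This proves \eqref{pairprob}.

We now apply \eqref{meas2} with $\theta=\theta_{j-1}$, and sum over dyadic $\delta\ll\theta_j$. The expected number of pairs is
\[
\ll P^{2s}\theta_{j-1}^{-2\ell}(\theta_j+P^{-1}\log P)\ll P^{2s}\theta_{j-1}^{2\ell}\leqslant P^{2s-\eta}.
\]

For (b), we use \eqref{small} with $U=\R^{2\ell}$. It shows that there are $O(P^{2\ell s-\kappa/(2b)})$ pairs of tuples to consider. By \eqref{meas1}, each is a pair of clusters with probability $O(P^{-(2\ell-2)s}\theta_\ell^{-2\ell})$. Since $\theta_\ell^{-2\ell}=P^{\kappa/(4b)}$ and $\eta\leqslant\kappa/(4b)$, the result follows.
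\end{proof}

For Lemma \ref{lemwin}, we pass to a large subset of each window which is evenly spread near an affine subspace. Selecting a convex set that maximises a density is a familiar device in incidence geometry; see for instance \cite{WZ}.

\begin{lemma}\label{lemreg}
Let $\eps>0$, and let $\cS$ be a non-empty set of points. There are a subset $\cS'\subseteq\cS$ with $\#\cS'\gg P^{-\eps}\#\cS$ and an integer $0\leqslant\rho\leqslant s$ with the following properties.
\begin{itemize}
\item[(i)] $\#\cS'\ll P^\rho$.
\item[(ii)] If $\rho\geqslant1$ and $j\leqslant\ell+m$, then at least half of the $j$-tuples $X$ from $\cS'$ satisfy both of the following conditions.
\begin{itemize}
\item Every subtuple of length at most $\rho+1$ has $\sigma\gg P^{-b}$.
\item If $q=j-\rho-1\geqslant1$, there is a $q\times j$ matrix $M$ with orthonormal rows in $U_j$ such that $MY(X)=O(P^{-b})$ and all $q\times q$ minors of $M$ have absolute value $\gg1$.
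\end{itemize}
\end{itemize}
The implied constants do not depend on $\cS$.
\end{lemma}

\begin{proof}
For non-empty $\mathcal T\subseteq\cS$, let $K(\mathcal T)$ be the closed $P^{-b}$-neighbourhood of the convex hull of $\y(\mathcal T)$. Then $P^{-bs}\ll\vol K(\mathcal T)\ll1$. Choose $\cS'$ to be a set $\mathcal T$ maximising
\[
\#\mathcal T\cdot(\vol K(\mathcal T))^{-\eps/(bs)} .
\]
Comparison with $\mathcal T=\cS$ gives $\#\cS'\gg P^{-\eps}\#\cS$.

By John's theorem, $K(\cS')$ lies in an ellipsoid of volume $O(\vol K(\cS'))$. Let this ellipsoid have centre $\y_0$, orthonormal axes $\mathbf e_i$ and semi-axes $d_1\geqslant\cdots\geqslant d_s$. Let $\tau>0$ be a small constant, and let $\rho$ be the number of $i$ with $d_i\geqslant P^{-b}/\tau$. Define
\[
T\y=\big(\mathbf e_i\cdot(\y-\y_0)/d_i\big)_{i\leqslant\rho}\in\R^\rho .
\]
The linear part of $T$ has norm at most $\tau P^b$. For $\y\in\y(\cS')$ we have $|T\y|\leqslant1$ and
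\begin{equation}\label{near}
\y=\y_0+\sum_{i\leqslant\rho}d_i(T\y)_i\mathbf e_i+O(P^{-b}/\tau).
\end{equation}
An affine subspace of dimension $\rho$ is a graph of bounded slope over some $\rho$ of the coordinates. By \eqref{near} and (A2), these coordinates of $\x\in\cS'$ determine the others up to $O(1)$ choices. This gives (i).

Let $\rho\geqslant1$. Suppose that $T\y(\mathcal T)$ lies within $\tau$ of an affine hyperplane of $\R^\rho$, for some non-empty $\mathcal T\subseteq\cS'$. Then $K(\mathcal T)$ lies in the ellipsoid, and its image under $T$ lies within $2\tau$ of the hyperplane. Hence $\vol K(\mathcal T)\leqslant C_s\tau\vol K(\cS')$, where $C_s$ depends only on $s$. By maximality,
\[
\#\mathcal T\leqslant(C_s\tau)^{\eps/(bs)}\#\cS' .
\]
We fix $\tau$ so small that the factor on the right is at most $4^{-\ell-m}$.

For a $j$-tuple from $\cS'$, write $\z_t=T\y(\x_t)$. By a union bound over at most $j2^{j-1}$ events, at least half of the tuples have the following property: each $\z_t$ is at distance more than $\tau$ from the affine span of any non-empty set of at most $\rho$ of the others. Consider such a tuple. If $\cc\in U_j$ has at most $\rho+1$ non-zero coordinates, then
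\[
|\cc|\ll\Big|\sum_tc_t\z_t\Big|\leqslant\tau P^b|\cc^TY(X)| .
\]
This is the first condition in (ii).

If $q\geqslant1$, consider the $(\rho+1)\times j$ matrix with columns $(1,\z_t)$. All its maximal minors have absolute value $\asymp1$. Let the rows of $M$ be an orthonormal basis of its kernel. Up to sign, the maximal minors of $M$ are proportional to the complementary minors of that matrix, so they also have absolute value $\asymp1$. Finally, $MY(X)=O(P^{-b})$ by \eqref{near}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemwin}]
Apply Lemma \ref{lemreg} to each non-empty window $\cS_h$. Let $Z_h$ be the size of the resulting subset, and let $\rho_h$ be the resulting integer. We show, for each $\rho$, that
\begin{equation}\label{goal}
\sum_{\rho_h=\rho}Z_h^{\ell+1}\ll P^{s+O(\eps)}
\end{equation}
for all $\lam\in\mathcal C$ outside a set of measure $O(P^{-\eps})$. Taking $\eps$ small in terms of $\zeta$ then proves the lemma. Note that a point lies in exactly three windows.

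\smallskip
\noindent{\bf Case 1.} $\rho=0$ or $\rho\geqslant\ell$. If $\rho=0$, then $Z_h\ll1$, and there are $O(P^s)$ non-empty windows. If $\rho\geqslant\ell$, the sum in \eqref{goal} is at most six times the number of $(\ell+1)$-clusters with $\sigma\gg P^{-b}$. Lemma \ref{lemone} and Markov's inequality give \eqref{goal}.

\smallskip
In the other cases $1\leqslant\rho\leqslant\ell-1$. Let $q\in\{1,m\}$ and $j=\rho+1+q$. We count the $j$-tuples satisfying the two conditions of Lemma \ref{lemreg}(ii). Apply Lemma \ref{lemfact} with $U=U_j$ and $\delta\asymp P^{-b}$, taking for $\mathcal W$ the row spaces of the admissible matrices $M$. There are $O(P^{js}p^{s-\rho})$ such tuples, where $p$ is the bound for one column. By \eqref{meas1}, applied to the first $\rho+1$ points, each is a cluster with probability $O(P^{-(s-b)\rho})$. By Markov's inequality, outside a set of measure $O(P^{-\eps})$ we therefore have
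\begin{equation}\label{super}
\sum_{\rho_h=\rho}Z_h^{j}\ll P^{(q+1)s+b\rho+\eps}p^{\,s-\rho}.
\end{equation}

\smallskip
\noindent{\bf Case 2.} $3m-1\leqslant\rho\leqslant\ell-1$. Take $q=m$, so that $j\geqslant4m$. Lemma \ref{lemcol}(iii) allows $p\ll P^{-m-1+\eps}$. The terms involving $s$ in \eqref{super} cancel, and we get
\[
\sum_{\rho_h=\rho}Z_h^j\ll P^{(m+b+1)\rho+O(\eps)}.
\]
The sum in \eqref{goal} is at most the left side raised to the power $\max(1,(\ell+1)/j)$. Since $j\geqslant\rho+2$, we have $\rho\max(1,(\ell+1)/j)\leqslant\ell-1$. Now \eqref{goal} follows from \eqref{sweak}.

\smallskip
\noindent{\bf Case 3.} $1\leqslant\rho\leqslant\min(3m-2,\ell-1)$. Take $q=1$, so that $3\leqslant j=\rho+2\leqslant\ell+1$. Lemma \ref{lemcol}(ii) allows $p\ll P^{-1-1/(2m)+\eps}$. We also have $Z_h\ll P^\rho$, and $\ell+1-j\leqslant\ell-2$. Hence \eqref{super} gives
\[
\sum_{\rho_h=\rho}Z_h^{\ell+1}\ll P^{\rho(\ell-2)}\,P^{s-s/(2m)+(b+2)\rho+O(\eps)}=P^{s-s/(2m)+\rho(b+\ell)+O(\eps)}.
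\]
As $\ell\geqslant2$, condition \eqref{scond} gives $2m\rho(b+\ell)\leqslant m(3m-2)(b+2)\ell\leqslant s$. So \eqref{goal} holds in this case as well.
\end{proof}

\section{Proofs of Theorems \ref{thmmain} and \ref{thmgap}}\label{sec:proof}

\begin{lemma}\label{lemconc}
There is a $c>0$ such that $|S(\lam)-I|\leqslant P^{-c}$ for all $\lam\in\mathcal C$ outside a set of measure $O(P^{-c})$.
\end{lemma}

\begin{proof}
Put $\zeta=\eta/(2b\ell)$, and call a window \emph{crowded} if it has more than $P^\zeta$ points. Let $\widetilde S$ be the part of \eqref{defS} coming from regular $X$ for which the window of $\x_1$ is not crowded. All the weights $\chi(X)\Phi(\lam,Y(X))$ are non-negative and bounded.

We first bound $\E\widetilde S$ from below. A term of $M_1$ which is missing from $\widetilde S$ is of one of two kinds. Either $P^{-\kappa/2}\leqslant\sigma(X)<P^{-\eta}$, or $X$ is regular and lies in a crowded window. By Lemma \ref{lemone} with $j=\ell$, the first kind contributes $O(P^{-\eta/b})$. A cluster of the second kind extends in $\gg P^\zeta$ ways to an $(\ell+1)$-cluster. By Lemma \ref{lemone} with $j=\ell+1$ and $\delta_0=\infty$, the second kind contributes $O(P^{-\zeta})$. Lemma \ref{lemmain} now gives
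\begin{equation}\label{first}
\E\widetilde S\geqslant I-O(P^{-c}).
\end{equation}

Next, expand $\widetilde S^2$ as a sum over pairs $(X,X')$. The pairs with $\sigma(X,X')\geqslant\theta_\ell$ are covered by $M_2$ or by Lemma \ref{lemtwo}(b). For any other pair, let $j$ be the least index with $\sigma(X,X'_{[j]})<\theta_j$. Then $j\geqslant2$, because $\sigma(X,X'_{[1]})=\sigma(X)\geqslant\theta_1$. Thus $(X,X'_{[j]})$ is counted in Lemma \ref{lemtwo}(a). It arises from at most $P^{\ell\zeta}$ pairs $(X,X')$, since the window of $\x_1'$ is not crowded. Therefore
\begin{equation}\label{second}
\E\widetilde S^2\leqslant M_2+O(P^{\ell\zeta-\eta})\leqslant I^2+O(P^{-c}).
\end{equation}
By \eqref{first} and \eqref{second}, we have $\E(\widetilde S-I)^2\ll P^{-c}$. Chebyshev's inequality gives the assertion of the lemma for $\widetilde S$.

It remains to bound $S-\widetilde S$. Apply Lemma \ref{lemwin} with $\zeta/2$ in place of $\zeta$. Outside a set of measure $O(P^{-c})$, the crowded windows contribute
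\[
\ll P^{-s-\zeta}\sum_h(\#\cS_h)^{\ell+1}\leqslant P^{-\zeta/2}.
\]
Every other term of $S-\widetilde S$ comes from an irregular $X$ for which the window of $\x_1$ is not crowded. The shortest irregular initial segment of $X$ is counted in Lemma \ref{lemone} with $\delta_0=P^{-\eta}$, and it has at most $P^{\ell\zeta}$ completions. The expected contribution of these terms is $O(P^{\ell\zeta-\eta/b})=O(P^{-\eta/(2b)})$. Markov's inequality finishes the proof.
\end{proof}

We now remove the smoothing.

\begin{lemma}\label{lemae}
For almost all $\lam\in(0,\infty)^s$, we have
\[
\lim_{N\to\infty}\frac1N\sum_{\substack{\x_1,\ldots,\x_\ell\ \mathrm{distinct}\\ \Lambda(\x_1)\leqslant N}}\chi(X)\,\phi\big(\Lambda(\x_2)-\Lambda(\x_1),\ldots,\Lambda(\x_\ell)-\Lambda(\x_1)\big)=g(\lam)^\ell\int\phi
\]
for every Riemann integrable $\phi$ of compact support.
\end{lemma}

\begin{proof}
The exponent $c$ in Lemma \ref{lemconc} does not depend on $\psi$ or $\phi$. Let $P_n=n^A$ with an integer $A>1/c$. By the Borel--Cantelli lemma, for almost all $\lam\in\mathcal C$ we have $S(\lam)\to I$ along $P=P_n$. This holds simultaneously for any countable family of pairs $(\psi,\phi)$. We take the family large enough for the approximations below.

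Given a large $N$, choose $n$ with $\nu P_n^s\leqslant2N<\nu P_{n+1}^s$. Then $N/P_n^s\to\nu/2$. Approximate the indicator function of $[\nu/4,\nu/2]$ from inside and outside by functions $\psi$. We find that the terms with $N/2<\Lambda(\x_1)\leqslant N$ have sum
\[
\Big(g(\lam)^\ell\int\phi+o(1)\Big)\frac N2 .
\]
Adding over dyadic ranges proves the lemma for the smooth $\phi$ in our family. A non-negative Riemann integrable $\phi$ lies between two such functions whose integrals are arbitrarily close. The general case follows by linearity. Finally, let $C\to\infty$ through the integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
This is Lemma \ref{lemae} in situation (I), where $\chi=g=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following consequence of Cauchy's inequality. For a finite set of integers and any $h$, the equation $z_1+z_2-z_3-z_4=h$ has no more solutions in the set than it has for $h=0$.

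(a) We have $n'^k-n^k\geqslant(n'-n)^k$. By the divisor bound, $n_1^k+n_2^k=n_3^k+n_4^k$ has $O(P^{2+\eps})$ solutions up to $P$. So $n^k$ is of type $(k,k,1)$.

(b) The eigenvalues are simple, and $a(n)=(n-n_0)^2+O(1)$ with $n_0\in\{0,\frac12,1\}$; see \cite[Chapter 1]{LS}. This gives (A1), and it gives (A2) with $b=2$. A quadruple counted in (A3) satisfies $\sum_i\pm(2n_i-2n_0)^2=O(1)$, with two signs of each kind. By the count in (a), there are $O(P^{2+\eps})$ such quadruples. So $a$ is of type $(2,2,1)$.

(c) We may assume that $B\geqslant0$ and $\kappa\leqslant\min(1,k)$. Put $K=\max(1,k)$ and $b=\max(2,K(B+k+1)/\kappa)$. The first differences of $a$ are positive and monotonic, so the hypothesis gives $a(n+1)-a(n)\gg n^{-B}$.

Let $n<n'\leqslant P$ and $u=(n'-n)/P$. Then $n'^k-n^k\gg P^ku^K$. If $u^K$ exceeds a large multiple of $P^{-\kappa}$, then (A2) follows from (A1). Otherwise $P^ku^b\ll P^{-B}\ll a(n')-a(n)$, and (A2) holds again.

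For large $P$, the integers $z(n)=\lfloor P^{b-k}a(n)\rfloor$ with $n\leqslant P$ are strictly increasing and have strictly monotonic differences. By a theorem of Konyagin and Garaev (see \cite{Ga}), such a set has $O(P^{5/2})$ additive quadruples. A quadruple counted in (A3) satisfies $|z(n_1)+z(n_2)-z(n_3)-z(n_4)|\leqslant3$. So $a$ is of type $(k,b,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
We work in situation (II), where \eqref{scond} reads $s\geqslant4\ell$. Take a sequence of weights $\chi$ which are equal to $1$ on cones exhausting $(0,\infty)^s$. For almost all $\lam$, the levels are distinct and Lemma \ref{lemae} holds for all these weights and all $2\leqslant\ell\leqslant L+1$. Fix such a $\lam$, and write $g=g(\lam)$.

For $\x\in\N^s$, consider the numbers $\chi(\x')$ with $0<\Lambda(\x')-\Lambda(\x)\leqslant t$. Let $e_j(\x)$ be their $j$-th elementary symmetric function, and let $\Pi(\x)=\prod(1-\chi(\x'))$. Then
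\[
\frac1N\sum_{\Lambda(\x)\leqslant N}\chi(\x)e_j(\x)\longrightarrow\frac{g^{j+1}t^j}{j!}\qquad(0\leqslant j\leqslant L).
\]
For $j=0$ this is the convergence of a Riemann sum. For $j\geqslant1$ it is Lemma \ref{lemae}, applied to the indicator function of $[0,t]^j$.

By the Bonferroni inequalities, $\Pi(\x)$ lies between any two consecutive partial sums of $\sum_j(-1)^je_j(\x)$. Hence every limit point of $N^{-1}\sum_{\Lambda(\x)\leqslant N}\chi(\x)\Pi(\x)$ lies between
\[
g\sum_{j\leqslant L-1}\frac{(-gt)^j}{j!}\qquad\text{and}\qquad g\sum_{j\leqslant L}\frac{(-gt)^j}{j!}.
\]
If $\chi=1$ at $\x$ and at the vector giving the next level, then $\chi(\x)\Pi(\x)$ is the indicator of the event that the gap after $\Lambda(\x)$ exceeds $t$. Along our sequence of weights, the upper density of the remaining levels tends to $0$, and $g\to1$. So every limit point of $\mathcal G_N(t)$ lies between the Taylor polynomials of $e^{-t}$ of degrees $L-1$ and $L$. These differ by $t^L/L!$, and $e^{-t}$ also lies between them. The theorem follows.
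\end{proof}

\end{document}
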